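# A short proof that uncoupled learning reaches extensive-form correlated equilibrium

Claude

*Autonomous unpublished manuscript*

## Abstract

Celli, Marchesi, Farina and Gatti introduced ICFR, an uncoupled procedure for learning extensive-form correlated equilibria (EFCE). We derive their convergence theorem, in a pathwise finite-time form, from one telescoping identity between products of zeros and ones.

Like the original proof, ours uses that ICFR's local learners have sublinear regret on the actual run. We show that the textbook no-regret guarantee does not ensure this, and that ICFR can fail under that guarantee alone. We therefore also prove an unconditional theorem. With a different sampling rule, the same identity and one martingale give efficient uncoupled dynamics that approach the set of EFCEs almost surely, and at rate $O(1/\sqrt T)$ with high probability.

## 1. Introduction

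The main theorem of [1] (Theorem 2 there) concerns finite $n$-player general-sum games with perfect recall. It says that if all players run ICFR, the empirical frequency of play converges almost surely to the set of EFCEs of von Stengel and Forges [9]. Its significance is that EFCE arises from uncoupled dynamics that do polynomial work per round.

### Previous proofs

The proof in [1] uses five lemmas, an auxiliary theorem and a corollary. It passes from the equilibrium gap to trigger regrets, then to subtree regrets, and then by induction to local regrets. It ends with a three-case analysis containing another recursion. Zhang [3] independently gave a related procedure, also analysed through recursive regret inequalities.

Later proofs use other dynamics.

- **Farina, Celli, Marchesi and Gatti [2]** represent deviations as linear maps on the sequence-form polytope. They build a regret minimizer for the convex hull of these maps and a fixed-point algorithm, and apply the reduction of [15]. They obtain the rate $O(1/\sqrt T)$ with high probability.
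- **Bai et al. [6]** run exponential weights over exponentially many deviations. Efficiency comes from a recursion for the partition function.
- **Morrill et al. [4] and Song, Mei and Bai [5]** decompose the regret of behavioral strategies over the deviator's possible memories. They then apply regret minimization with time-selection functions at each information set. These proofs are the closest to Section 5.
- **Anagnostides et al. [7]** give a short argument for linear swap regret on general convex sets. Applying it to EFCE requires the sequence form, linearity of trigger deviations, a bilinear minimax computation in every round, and a sampling argument.

### What is new

1. **A short proof for ICFR (Theorem 1).** On every run, the equilibrium gap is at most a polynomial factor times the largest average regret of a local learner. This gives the theorem of [1] from exactly the property of the learners that its proof uses.
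2. **A short unconditional proof (Theorem 2).** We keep the local regrets and feedback of ICFR but change how actions are sampled. The only outside tools are an experts algorithm, the existence of stationary distributions of finite Markov chains, Azuma's inequality and Borel–Cantelli.
3. **A counterexample (Proposition 3).** The theorem of [1] is false if its local learners are only assumed to be no-regret in the textbook sense. This is why both theorems are needed. To my knowledge this has not been noted before. It does not affect [2].

The simplification comes from doing all the accounting on the sampled pure plans and taking no maximum until the end. The regret decomposition then becomes a single identity, with no subtree regrets and no induction. In Theorem 2, one independence observation replaces both the time-selection analysis and the passage from mixed to sampled play. Neither proof uses the sequence form, deviation matrices or the minimax theorem.

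The ingredients have well-known sources. The identity is a pure-plan equality form of the counterfactual regret decomposition [10]; compare the performance-difference lemma [11]. The local regrets are those of [1]. Turning weights on regrets into a stationary distribution follows [12, 13, 14], and doing so from the root downward follows [4]. The dynamics of Section 5 can be viewed as a sampled relative of those in [4, 5]. I claim no improvement in rates; sharper ones appear in [5, 6, 8].

## 2. Setting

Fix a finite game with perfect recall, possibly with chance moves, and rescale payoffs to $[0,1]$. Let $N$ be the total number of information sets (infosets). Suppose each infoset $J$ has an action set $A(J)$ of size at most $m$, and each player moves at most $d$ times in any play. We write $[E]$ for the indicator of $E$.

**Paths and plans.** The following notation refers to one player. A *move* is a pair $(I,a)$, where $I$ is one of her infosets and $a\in A(I)$. By perfect recall, each of her infosets and each leaf has a well-defined *path*: the list of her own moves that precede it. The path of a move $(I,a)$ is the path of $I$.

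Write $I\prec J$ if the path of $J$ contains a move at $I$, and likewise $I\prec z$ for a leaf $z$. Let
$$S_J=\{(I,a): I\preceq J,\ a\in A(I)\},\qquad |S_J|\le dm .$$

A *plan* $\pi$ chooses an action at each of her infosets. Write $\pi\to J$ or $\pi\to z$ if $\pi$ agrees with every move on the corresponding path. Say that $\pi$ *makes* the move $\sigma=(I,a)$, written $\pi\to\sigma$, if $\pi\to I$ and $\pi(I)=a$.

**Equilibrium.** A *trigger deviation* $(\sigma,\rho)$ consists of a move $\sigma=(I,a)$ and a plan $\rho\to I$. The player follows her recommended plan unless she reaches $I$ and is told to play $a$. In that case she follows $\rho$ from $I$ onward.

For a distribution $\mu$ over profiles of plans, let $\delta(\mu)$ be the largest expected gain of any player from any trigger deviation. Then $\mu$ is an EFCE if $\delta(\mu)\le0$. This is the definition in [1, Section 3]. Random continuations $\rho$ are allowed there, but by linearity they do not change the maximum.

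Let $\bar\mu^T$ be the empirical distribution of the profiles played in rounds $1,\dots,T$. The function $\delta$ is continuous on a compact simplex. So $\limsup_T\delta(\bar\mu^T)\le0$ implies that the distance from $\bar\mu^T$ to the set of EFCEs tends to zero. As in [1], this is what convergence means.

**Feedback.** Let $\pi^t$ be the player's plan in round $t$. Let $w^t(z)$ be her payoff at leaf $z$ times the probability that chance and the opponents' round-$t$ plans take all their actions leading to $z$. In that round, a plan $\pi$ would earn $\sum_z w^t(z)[\pi\to z]$.

Define $q_J^t(b)$ as the sum of $w^t(z)$ over the leaves whose path contains $(J,b)$ and agrees with $\pi^t$ after that move. This is the utility $\hat u_J^t(b)$ of [1], with its recursion written out. Two properties are immediate.

- It lies in $[0,1]$, since it is part of the expected payoff of a plan that makes $(J,b)$ and then follows $\pi^t$.
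- It depends on $\pi^t$ only through the actions at infosets strictly after $J$.

For $\sigma\in S_J$ and $b\in A(J)$, define the *local regrets*
$$r_J^t(\sigma,b)=[\pi^t\to\sigma]\,\bigl(q_J^t(b)-q_J^t(\pi^t(J))\bigr),\qquad R_J^T(\sigma,b)=\sum_{t\le T}r_J^t(\sigma,b).$$

## 3. The identity

**Lemma.** *For any sequence of play, the total gain over $T$ rounds from a trigger deviation $(\sigma,\rho)$ with $\sigma=(I,a)$ equals*
$$\sum_{J\succeq I}[\rho\to J]\;R_J^T(\sigma,\rho(J)).$$

*Proof.* A round in which $\pi^t$ does not make $\sigma$ contributes zero to both quantities. In any other round, both $\rho$ and $\pi^t$ agree with the path of $I$, and we must show that
$$\sum_{z\succ I}w^t(z)\bigl([\rho\to z]-[\pi^t\to z]\bigr)=\sum_{J\succeq I}[\rho\to J]\bigl(q_J^t(\rho(J))-q_J^t(\pi^t(J))\bigr).$$

Compare the coefficients of $w^t(z)$ for a leaf $z\succ I$. Let $(J_1,a_1),\dots,(J_\ell,a_\ell)$ be its path from $J_1=I$ onward. Put $x_k=[\pi^t(J_k)=a_k]$ and $y_k=[\rho(J_k)=a_k]$. On the right, only $J_1,\dots,J_\ell$ contribute. The two coefficients are the two sides of the telescoping identity
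$$y_1\cdots y_\ell-x_1\cdots x_\ell=\sum_{k=1}^{\ell}y_1\cdots y_{k-1}\,(y_k-x_k)\,x_{k+1}\cdots x_\ell .\qquad\blacksquare$$

The expected gain under $\bar\mu^T$ is the total gain divided by $T$. Hence, for any $B\ge0$,
$$R_J^T(\sigma,b)\le B\ \text{ for all players and all }J,\sigma,b\quad\Longrightarrow\quad\delta(\bar\mu^T)\le NB/T. \tag{1}$$

## 4. Convergence of ICFR

Call a move in $S_J$ *final* if it is not on the path of $J$. A final move is either a move at $J$ or an *exit*: a move at an earlier infoset that leads away from $J$.

**ICFR [1].** At each infoset $J$, keep one internal-regret minimizer, and one external-regret minimizer for each exit. In round $t$, build $\pi^t$ from the root downward.

- If $\pi^t\to J$, the internal-regret minimizer chooses $\pi^t(J)$.
- Otherwise $\pi^t$ makes an exit, and that exit's minimizer chooses $\pi^t(J)$.

The minimizer that chose then observes the utility vector $q_J^t$. The others observe the zero vector.

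For final $\tau$, the number $R_J^T(\tau,b)$ is therefore, by definition, a regret of one of these minimizers. If $\tau=(J,a)$, it is the internal regret for not replacing $a$ by $b$. If $\tau$ is an exit, it is that exit's external regret against $b$.

**Theorem 1.** *Suppose all players run ICFR, with any local minimizers. Let $\Lambda(T)\ge0$ bound the regrets that these minimizers have accumulated by round $T$. Then, on every run,*
$$\delta(\bar\mu^T)\le Ndm\,\Lambda(T)/T .$$
*In particular, if the minimizers have sublinear regret almost surely, then $\bar\mu^T$ converges almost surely to the set of EFCEs.*

*Proof.* Fix $J$ and $\sigma\in S_J$. Follow any plan along the path of $J$ until it exits or moves at $J$. The plan thus makes exactly one final move $\tau$, and it makes $\sigma$ exactly when $\sigma$ equals $\tau$ or lies on the path of $\tau$. Summing over the final moves $\tau$ with this property gives
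$$R_J^T(\sigma,b)=\sum_\tau R_J^T(\tau,b)\le dm\,\Lambda(T).$$
Now apply (1). $\blacksquare$

## 5. The unconditional theorem

An *experts algorithm* chooses a probability vector $\lambda^t$ on $K$ experts as a function of the earlier reward vectors $r^1,\dots,r^{t-1}\in[-1,1]^K$. It guarantees, for every reward sequence and every $T$, that
$$\max_e\sum_{t\le T}r^t(e)\le\sum_{t\le T}\langle\lambda^t,r^t\rangle+\varepsilon(T),\qquad 0\le\varepsilon(T)=o(T). \tag{2}$$
Exponential weights with a decreasing learning rate achieves $\varepsilon(T)=4\sqrt{T\ln K}$ [16, Theorem 2.3, rescaled].

**The dynamics.** At each infoset $J$, run an experts algorithm. Its experts are the at most $dm^2$ pairs $(\sigma,b)\in S_J\times A(J)$, and its reward vectors are $r_J^t$. Let $\lambda_J^t$ be its weights.

In round $t$, compute a distribution $\beta_J$ on $A(J)$ for each $J$, from the root downward, as follows.

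1. For $\sigma\in S_J$, let $p(\sigma\mid a)$ be the probability that a plan makes $\sigma$ if it takes action $a$ at $J$ and draws its action at each $I\prec J$ independently from $\beta_I$. This is a product of at most $d$ known numbers.
2. For $a,b\in A(J)$, put
$$M_J(a,b)=\sum_{\sigma\in S_J}\lambda_J^t(\sigma,b)\,p(\sigma\mid a).$$
Each row sums to at most 1, because $\lambda_J^t$ is a probability vector.
3. Let $\beta_J$ be a stationary distribution of the Markov chain that moves from $a$ to each $b\ne a$ with probability $M_J(a,b)$, and otherwise stays at $a$.

Then draw all the actions $\pi^t(J)\sim\beta_J$ independently.

These dynamics are uncoupled, since a player uses only her own values $q_J^t$. One upward pass through the tree computes those values. With exponential weights, the rest of a round takes $\mathrm{poly}(d,m)$ operations on real numbers per infoset.

**Theorem 2.** *Suppose all players follow these dynamics, with any experts algorithms satisfying (2). For every $T$ and every $\eta\in(0,1)$, with probability at least $1-\eta$,*
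$$\delta(\bar\mu^T)\le\frac NT\Bigl(\varepsilon(T)+\sqrt{2T\ln(N/\eta)}\Bigr).$$
*Moreover, $\bar\mu^T$ converges almost surely to the set of EFCEs.*

*Proof.* Fix $J$ and let
$$D^t=\langle\lambda_J^t,r_J^t\rangle=\sum_{\sigma,a,b}\lambda_J^t(\sigma,b)\,[\pi^t\to\sigma,\ \pi^t(J)=a]\,\bigl(q_J^t(b)-q_J^t(a)\bigr).$$

Condition on the earlier rounds. The indicator depends only on the draws at $J$ and before it. The vector $q_J^t$ depends only on the draws strictly after $J$ and on the opponents' plans. So the two are independent. Writing $v=\mathbb E[q_J^t\mid\text{past}]$, we get
$$\mathbb E[D^t\mid\text{past}]=\sum_{a,b}\beta_J(a)M_J(a,b)\bigl(v(b)-v(a)\bigr)=0,$$
because the sum is the expected change of $v$ in one step of a stationary chain.

Since $|D^t|\le1$, Azuma's inequality gives $\sum_{t\le T}D^t\le\sqrt{2T\ln(N/\eta)}$ except with probability $\eta/N$. Take a union bound over the $N$ infosets, then apply (2) and (1). Almost-sure convergence follows by taking $\eta=T^{-2}$ and using Borel–Cantelli. $\blacksquare$

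For a single player, the proof uses only that the opponents' current plans are independent of her current draws, given the past. She therefore has sublinear trigger regret against any such opponents, whether or not they follow these dynamics.

## 6. Why Theorem 1 needs regret on the actual run

This section is not used in either proof.

Call a learner *standard* if its internal regret is almost surely sublinear whenever the utilities are uniformly bounded and each utility vector is independent of the learner's current action, given the past. This is the textbook guarantee, and such learners exist [13, 16]. It also implies sublinear external regret under the same conditions.

ICFR does not provide this independence. The action drawn at $I$ determines which minimizers act after $I$, and their choices determine $q_I^t$. The proof in [1] invokes the textbook guarantee at this point, in its "Group 1" case.

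**Proposition 3.** *There is a two-player game and a choice of standard local learners such that, when both players run ICFR, $\liminf_T\delta(\bar\mu^T)\ge1/8$ with probability at least $1/2$.*

*Proof.* **The learners.** A *script* is a fixed sequence of distributions $s^1,s^2,\dots$ on actions. Given a script and a constant $C$, define a learner that observes utility vectors $g^t$ as follows. It draws its action from $s^t$ until, for the first time,
$$\max_{a,b}\sum_{t\le T}s^t(a)\bigl(g^t(b)-g^t(a)\bigr)>C+T^{2/3}. \tag{3}$$
After that it runs a fixed standard learner from scratch.

This learner is standard. If it switches, the finitely many earlier rounds do not matter. If it never switches, the sums in (3) stay at most $C+T^{2/3}$. Under the independence assumption, its internal regrets differ from those sums by martingales with bounded increments, which are $o(T)$ almost surely.

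**The game.** Player 2 secretly chooses a bit and always receives 0. At infoset $I$, player 1 chooses Out, which pays $3/4$, or In. After In she guesses the bit at infoset $J$, and receives 1 if right and 0 if wrong.

ICFR uses four learners, each of which observes a vector (possibly zero) in every round. Give the script "play $t\bmod2$" to player 2's learner and to the learner at $J$ for the exit $(I,\text{Out})$. Give the script "toss a fair coin" to the internal-regret learners at $I$ and $J$.

**The run.** First consider the run in which all four learners follow their scripts forever.

- Player 2's learner and the exit's learner always choose a best action. Their sums in (3) are at most 0.
- For the internal-regret learner at $J$, we have $g^t(1)-g^t(0)=(-1)^{t+1}[\pi^t(I)=\text{In}]$. These variables are independent, and their means alternate between $1/2$ and $-1/2$.
- The guess $\pi^t(J)$ is always right when $\pi^t(I)=\text{Out}$, and is right with probability $1/2$ when $\pi^t(I)=\text{In}$. So at $I$ the variables $g^t(\text{In})-g^t(\text{Out})$ are independent with mean $3/4-3/4=0$.

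For the two coin-tossing learners, the sums in (3) with $a\ne b$ are $\pm\frac12$ times the partial sums of these bounded variables. By Hoeffding's inequality and Borel–Cantelli, almost surely they exceed $T^{2/3}$ only finitely often. So for $C$ large enough, with probability at least $1/2$, condition (3) never occurs for any learner. On that event the actual run, using the same coins, equals the scripted run.

In the scripted run, consider the deviation "when told In, play Out". By the strong law of large numbers, its average gain tends almost surely to $\frac12\left(\frac34-\frac12\right)=\frac18$. $\blacksquare$

These learners are artificial. I do not know whether ICFR always converges with the particular learners used in the experiments of [1]. Theorem 2 avoids the issue by drawing the actions independently.
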